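\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sJ}{\mathsf J}

\title[The weighted second-order hydrogen uncertainty principle]{The Second-Order Hydrogen Uncertainty Principle with Arbitrary Power Weights: Sharp Constants, Symmetry Threshold and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sharp constant and all extremal functions of the inequality
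\[
\big\||x|^{-\alpha}\Delta u\big\|_2\,\big\||x|^{-\beta}\nabla u\big\|_2
\ge \cH_d(\alpha,\beta)\int_{\R^d}\frac{|\nabla u|^2}{|x|^{\alpha+\beta+1}}\,dx
\]
for every $d\ge2$ and all real $\alpha,\beta$ with $\beta\ne1+\alpha$. The constant is the least of an explicit radial value and finitely many numbers, each given by the first zero of a function defined by an explicit three-term recurrence. The case $\alpha=\beta=0$ gives the spectral characterization of Jleli and Samet. For $\beta=0$ we find the exact threshold of symmetry breaking. In particular, the constant $5$ in the condition $d\ge5(1+\alpha)$ of Chen and Tang can be lowered to the positive root $4.2127\ldots$ of $m^3=13m+20$, and no further. In the unweighted case we also obtain the optimal stability constant in every dimension, and show that the sharp constant is attained in $W^{2,2}(\R^d)$ exactly when $d\ge3$.
\end{abstract}

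\maketitle

\section{Introduction and main results}

An uncertainty principle limits how far a function of given energy can concentrate. When concentration is measured by the Coulomb potential, one obtains the hydrogen uncertainty principle
\[
\|\nabla u\|_2\|u\|_2\ge\frac{d-1}2\int_{\R^d}\frac{|u|^2}{|x|}\,dx .
\]
It belongs to a two-parameter family of Caffarelli--Kohn--Nirenberg inequalities \cite{CKN}, whose sharp constants were found for all values of the parameters by Catrina and Costa \cite{CC}. This paper treats the corresponding second-order family.

Let $d\ge2$, and let $\cH_d$ be the best constant in
\begin{equation}\label{hyup}
\|\Delta u\|_2\|\nabla u\|_2\ge\cH_d\int_{\R^d}\frac{|\nabla u|^2}{|x|}\,dx,\qquad u\in W^{2,2}(\R^d).
\end{equation}
Cazacu, Flynn and Lam \cite{CFL1} proved that $\cH_d=(d+1)/2$ for $d\ge5$, and Huang and Ye \cite{HY1} added the case $d=4$. Chen and Tang \cite{CT} showed that the constant is smaller for $d=2,3$. Jleli and Samet \cite{JS} then proved the following.

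\begin{theoremA}
There are explicit Hilbert--Schmidt matrices $S_c^{(d)}$, $0<c<d+3$, such that $\|S_c^{(d)}\|=1$ for exactly one value $c=c_d^*$, and $\cH_d=\frac12\min\{d+1,c_d^*\}$.
\end{theoremA}

More recently, Huang and Ye \cite{HY2} expressed $\cH_2\approx0.84478056$ and $\cH_3\approx1.82348779$ through continued fractions, and proved uniqueness of the extremal profile in these two dimensions.

We now introduce weights. For $\alpha,\beta\in\R$ put $\tau=1+\alpha-\beta$ and
\[
A(u)=\int_{\R^d}\frac{|\Delta u|^2}{|x|^{2\alpha}}\,dx,\qquad
B(u)=\int_{\R^d}\frac{|\nabla u|^2}{|x|^{2\beta}}\,dx,\qquad
J(u)=\int_{\R^d}\frac{|\nabla u|^2}{|x|^{\alpha+\beta+1}}\,dx .
\]
Let $\mathscr D$ be the space of real functions in $C_c^\infty(\R^d)$ that are constant near the origin. On $\mathscr D$ the three integrals are finite for all $\alpha,\beta$. We study
\begin{equation}\label{def-H}
\cH_d(\alpha,\beta)=\inf_{u\in\mathscr D\setminus\{0\}}\frac{\sqrt{A(u)B(u)}}{J(u)} .
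\end{equation}
By Lemma~\ref{lem-cutoff}, $\cH_d(0,0)=\cH_d$. Extremals are sought in the completion $\mathcal X$ of $\mathscr D$ for the norm $(A+B)^{1/2}$.

If $\tau=0$, then $B=J$ and we have the weighted Hardy--Rellich inequality, whose constant is known \cite{TZ,CCF}. We therefore assume throughout that $\tau\ne0$. The infimum over radial functions is $\frac12(|d+2\alpha|+|\tau|)$. This value is known to be sharp on the line $\alpha=0$ when $d\ge5$, and on part of the line $\alpha+\beta+1=0$; see \cite{CFL2,DN1}. Two further results are due to Chen and Tang \cite{CT} and to Duong and Nguyen \cite{DN2}, respectively.

\begin{theoremB}
{\rm(i)} If $\alpha>-1$ and $d\ge5(1+\alpha)$, or if $d=4$ and $-1<\alpha\le0$, then
\begin{equation}\label{CT}
\int_{\R^d}\frac{|\Delta u|^2}{|x|^{2\alpha}}\,dx\int_{\R^d}|\nabla u|^2\,dx
\ge\frac{(d+3\alpha+1)^2}{4}\left(\int_{\R^d}\frac{|\nabla u|^2}{|x|^{\alpha+1}}\,dx\right)^2,
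\qquad u\in C_c^\infty(\R^d).
\end{equation}
{\rm(ii)} If $d\ne2\alpha+4$ and $(d-2\alpha-2)^2\ge8(1+\alpha)(1+2\alpha)$, then the radial value is sharp for every $\beta\neq1+\alpha$.
\end{theoremB}

These are sufficient conditions for symmetry. For general weights, the results known to us are lower bounds \cite{DN1}. Our first theorem identifies $\cH_d(\alpha,\beta)$ for all parameters, whether or not symmetry holds.

We need some notation. For an integer $\ell\ge1$ set $\nu_\ell=\ell+\frac d2-1$, $\delta=\frac12(d-3-\alpha-\beta)$, and
\begin{equation}\label{param}
\begin{gathered}
\mu_1=\frac{\nu_\ell+|1+\alpha|}{|\tau|},\qquad
\mu_2=\frac{\big|\nu_\ell-|1+\alpha|\big|}{|\tau|},\qquad
\mu_3=\frac{\sqrt{(\frac d2-1-\beta)^2+\ell(\ell+d-2)}}{|\tau|},\\
\kappa=\frac{\sqrt{\delta^2+\ell(\ell+d-2)}}{|\tau|},\qquad b_i=\mu_i+\frac12\quad(i=1,2,3).
\end{gathered}
\end{equation}
Thus $\mu_1,\mu_3,\kappa>0$ and $\mu_2\ge0$. For $h>0$ and $n\ge0$ define
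\begin{align*}
D_n&=\tfrac12(n+b_1-h)(n^2+2b_1n+b_1)+(\mu_2\mu_3+\tfrac14)(n+b_1)-\kappa^2h,\\
q_n&=\tfrac1{16}(n+1)(n+2)(n+2b_1)(n+2b_1+1)\big[(n+b_1+1-h)^2-(\mu_2-\mu_3)^2\big].
\end{align*}
Let $P_0=1$, $P_1=D_0$ and $P_{j+1}=D_{2j}P_j-q_{2j-2}P_{j-1}$ for $j\ge1$, and put
\begin{equation}\label{Xi}
\Xi_\ell(h)=\lim_{j\to\infty}\frac{P_j}{2^j(j!)^3j^{\varsigma}},\qquad
\varsigma=\frac{3\mu_1+\mu_2+\mu_3-h}2-\frac74 .
\end{equation}
Finally, let $K_\ell$ be the operator on $L^2(\R)$ with kernel
\begin{equation}\label{kernel}
\frac{\sqrt{\omega(\xi)\omega(\xi')}}{2\cosh\frac\pi2(\xi-\xi')},\qquad
\omega(\xi)=\frac{\kappa^2+\xi^2}{8}\prod_{j=1}^3
\left|\frac{\Gamma\big(\frac{b_j+i\xi}2\big)}{\Gamma\big(\frac{b_j+1+i\xi}2\big)}\right|^2 .
\end{equation}

\begin{theorem}\label{thm-main}
Let $d\ge2$ and $\alpha,\beta\in\R$ with $\tau\ne0$. Set $h_0=(|d+2\alpha|+|\tau|)/(2|\tau|)$.
\begin{itemize}
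\item[(i)] For each $\ell\ge1$, the limit \eqref{Xi} exists for all $h>0$, and $\Xi_\ell$ has a smallest positive zero $h_\ell$. Moreover,
\begin{equation}\label{lower}
h_\ell=\frac1{\|K_\ell\|}\ge b_1\,\frac{\min\{1,\mu_3/(\mu_2+1)\}}{\max\{1,\kappa^2/b_2^2\}} .
\end{equation}
\item[(ii)] The sharp constant is
\[
\cH_d(\alpha,\beta)=|\tau|\min_{\ell\ge0}h_\ell>0 .
\]
The right side of \eqref{lower} tends to infinity with $\ell$, so only finitely many degrees compete.
\item[(iii)] There are profiles $f_\ell$ such that the extremals in $\mathcal X$ are exactly the dilates of the nonzero functions $\sum f_\ell(|x|)Y_\ell(x/|x|)$. Here the sum runs over the minimizing degrees $\ell$, and $Y_\ell$ is any spherical harmonic of degree $\ell$.
\end{itemize}
\end{theorem}

When no $q_{2j}$ vanishes, the equation $\Xi_\ell(h)=0$ is the continued fraction equation $D_0=q_0/(D_2-q_2/(D_4-\cdots))$. Theorem A is a special case.

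\begin{corollary}\label{cor-A}
If $\beta=0$ and $-1<\alpha\le\frac d2-1$, then only degrees $\ell<2(1+\alpha)$ can be minimizing. If $\alpha=\beta=0$, then $2h_0=d+1$ and $2h_1=c_d^*$.
\end{corollary}

Our second theorem gives the exact range of validity of \eqref{CT}. Let $m_*=4.2127\ldots$ be the positive root of $\Pi(m)=m^3-13m-20$.

\begin{theorem}\label{thm-threshold}
Let $d\ge2$ and $\beta=0$. The equation $\Xi_1(h_0)=0$ has exactly one solution $\alpha=\alpha_d$ in $(-1,\frac d2-1]$, and
\begin{equation}\label{md}
m_*-\frac4d<\frac d{1+\alpha_d}<m_* .
\end{equation}
For $\alpha>-1$, inequality \eqref{CT} holds if and only if $\alpha\le\alpha_d$. For $\alpha<\alpha_d$ its only extremals are $c(1+\lambda|x|^{1+\alpha})e^{-\lambda|x|^{1+\alpha}}$ with $c\ne0$, $\lambda>0$. For $\alpha=\alpha_d$ the minimizing degrees are $0$ and $1$.
\end{theorem}

Thus $m_*$ is the smallest constant $C$ such that $d\ge C(1+\alpha)$ implies \eqref{CT} in all dimensions. The proof also gives
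\begin{equation}\label{numbers}
-0.34<\alpha_2<-0.30,\qquad -0.13<\alpha_3<-0.08,\qquad 0.09<\alpha_4<0.15 .
\end{equation}
Symmetry is first broken in degree one. Beyond the threshold, however, the minimum in Theorem~\ref{thm-main} cannot be restricted to any fixed set of finitely many degrees.

\begin{corollary}\label{cor-degree}
There is $c>0$ such that, for $\beta=0$, $\alpha=(d-6)/4$ and all large $d$, every minimizing degree is at least $cd$.
\end{corollary}

The last theorem strengthens Theorem A in its own setting. It shows what the larger of the two numbers $d+1$ and $c_d^*$ measures.

\begin{theorem}\label{thm-stab}
Let $d\ge2$ and $\alpha=\beta=0$. Let $\mathcal E\subset\mathcal X$ consist of the extremals and $0$. Then $c_d^*\ne d+1$ and
\begin{equation}\label{stab}
\|\Delta u\|_2\|\nabla u\|_2-\cH_d\int_{\R^d}\frac{|\nabla u|^2}{|x|}\,dx
\ge\frac{|c_d^*-(d+1)|}2\,\inf_{v\in\mathcal E}\int_{\R^d}\frac{|\nabla(u-v)|^2}{|x|}\,dx
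\end{equation}
for all $u\in\mathcal X$. The constant on the right is optimal. Moreover, equality in \eqref{hyup} holds for some nonzero $u\in W^{2,2}(\R^d)$ if and only if $d\ge3$.
\end{theorem}

A stability estimate with a non-optimal constant was obtained for $d\ge5$ in \cite{DN2}. The use of a spectral gap for sharp stability follows the work on the Heisenberg principle in \cite{CFLL,HY1}.

We take the linearization from \cite{HY1}. The Laguerre basis and its splitting by parity come from \cite{JS}, and the use of Jacobi matrices from \cite{HY2}. In those papers the form $B$ is local in the natural one-dimensional unknown. This fails when $\beta\ne0$. The new step is to multiply the Mellin transforms of the Laguerre functions by a quotient of Gamma functions. The fourth-order operator acts on the resulting family by a three-term recurrence for all weights. The kernel \eqref{kernel}, whose symbol is of the type found in \cite{He}, then shows that the ground state is simple and even.

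We do not obtain closed forms for $\cH_2$ and $\cH_3$. For $\beta\ne0$, Theorem~\ref{thm-main} gives a criterion for symmetry at each point, but we do not describe the shape of the symmetry region. Also, outside the range of Lemma~\ref{lem-cutoff}, the infimum over all of $C_c^\infty(\R^d)$ may be smaller than \eqref{def-H}.

Section~\ref{s2} contains the linearization, and Section~\ref{s3} the reduction to one dimension. Theorem~\ref{thm-main} is proved in Section~\ref{s4}. Section~\ref{s5} treats the line $\beta=0$, and Section~\ref{s6} proves Theorem~\ref{thm-stab}.

\section{Functional framework and linearization}\label{s2}

Elements of $\mathcal X$ are functions on $\R^d\setminus\{0\}$ modulo constants. We shall see in Section~\ref{s3} that $J$ is continuous on $\mathcal X$.

The dilation $u\mapsto u(\lambda\,\cdot)$ multiplies $A/J$ by $\lambda^\tau$ and $B/J$ by $\lambda^{-\tau}$. Hence every $u\ne0$ has a dilate with $A=\tau^2B$. Since $A+\tau^2B\ge2|\tau|\sqrt{AB}$, with equality exactly in that case,
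\begin{equation}\label{linear}
\cH_d(\alpha,\beta)=\inf_{u\ne0}\frac{A(u)+\tau^2B(u)}{2|\tau|J(u)} .
\end{equation}
Moreover, the extremals of \eqref{def-H} are the dilates of the minimizers of \eqref{linear}.

\begin{lemma}\label{lem-cutoff}
If $\beta=0$ and $-1<\alpha\le\frac d2-1$, then each $u\in C_c^\infty(\R^d)$ is a limit of functions in $\mathscr D$ for the norm $(A+B+J)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\varepsilon$, put $v=(u-u(0))\,\varphi(\log|x|/\log\varepsilon)$. Then $u-v\in\mathscr D$ and $v$ is supported in $\{|x|\le\varepsilon\}$. Also $|\nabla v|\le C$ and
\[
|\Delta v|\le C+\frac{C}{|x||\log\varepsilon|}\mathbf 1_{\{\varepsilon^2<|x|<\varepsilon\}} .
\]
Since $d-2-2\alpha\ge0$, it follows that $A(v)+B(v)+J(v)\to0$ as $\varepsilon\to0$.
\end{proof}

\section{Spherical harmonic and one-dimensional reduction}\label{s3}

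Let $\fH=L^2((0,\infty),d\rho/\rho)$, with norm $\|\cdot\|$. The operator $\theta=\rho\,\partial_\rho$ is skew-adjoint in $\fH$. We use the Mellin transform
\[
\hat f(s)=\int_0^\infty f(\rho)\rho^{-s}\,\frac{d\rho}\rho .
\]
It turns $\theta$ into multiplication by $s$, and $\rho^cf$ into $\hat f(s-c)$. Also $2\pi\|f\|^2=\int|\hat f(i\xi)|^2d\xi$.

For $b\ge\frac12$, the Laguerre functions
\[
\psi_n=\rho^be^{-\rho}L_n^{(2b-1)}(2\rho),\qquad \|\psi_n\|^2=\frac{\Gamma(n+2b)}{4^b\,n!},\qquad n\ge0,
\]
form an orthogonal basis of $\fH$ \cite{Sz}. Let $N$ be the operator associated with the closure from $C_c^\infty(0,\infty)$ of the form
\begin{equation}\label{N}
\langle y,Ny\rangle=\tfrac12\big\|(\theta-b+\tfrac12)\rho^{-1/2}y\big\|^2+\tfrac12\|\rho^{1/2}y\|^2 .
\end{equation}
The Laguerre equation gives $N\psi_n=(n+b)\psi_n$. For $b>\frac12$ the form domain is $H_0^1=H_0^1(0,\infty)$, by Hardy's inequality.

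The forms $A,B,J$ split as orthogonal sums over an orthonormal basis of spherical harmonics. So we may consider $u=f(r)Y$, where $r=|x|$ and $Y$ is a normalized harmonic of degree $\ell$. The condition $u\in\mathscr D$ allows any $f\in C_c^\infty(0,\infty)$ if $\ell\ge1$, and any $f'\in C_c^\infty(0,\infty)$ if $\ell=0$. In each degree we write
\[
(A,B,J)=(|\tau|^3\sA,\ |\tau|\sB,\ |\tau|\sJ),
\]
so that the quotient in \eqref{linear} is $|\tau|(\sA+\sB)/(2\sJ)$. By an \emph{eigenvalue in degree $\ell$} we mean an eigenvalue of the form $\frac12(\sA+\sB)$ relative to $\sJ$.

For $\ell=0$, put $y(r^\tau)=\tau^{-1}r^{\delta+1}f'(r)$. Then $\sJ=\|y\|^2$, and $\frac12(\sA+\sB)$ is the form \eqref{N} with $b=h_0$. The radial eigenvalues are therefore
\begin{equation}\label{radial}
h_0+n,\qquad n\ge0,
\end{equation}
and they are simple. The lowest corresponds to $f'=r^{\tau h_0-\delta-1}e^{-r^\tau}$.

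For the rest of this section and in Section~\ref{s4}, let $\ell\ge1$ and $b=b_1$. Write $f(r)=r^{-\delta}w(r^\tau)$ and $y=(b_2-\theta)w$.

\begin{lemma}\label{lem-forms}
For $w\in C_c^\infty(0,\infty)$,
\begin{equation}\label{forms}
\begin{aligned}
\sA&=\|\rho^{-1/2}(\theta-b_1)(\theta-b_2)w\|^2=\|(\theta-\mu_1)\rho^{-1/2}y\|^2,\\
\sB&=\|\rho^{1/2}(\theta+b_3)w\|^2=\Big\|\frac{\mu_3+\theta}{\mu_2+1-\theta}\,\rho^{1/2}y\Big\|^2,\\
\sJ&=\|\theta w\|^2+\kappa^2\|w\|^2=\Big\|\frac{\kappa+\theta}{b_2-\theta}\,y\Big\|^2 .
\end{aligned}
\end{equation}
The corresponding functions $y$ are dense in $H_0^1$, and $(\sA+\sB)^{1/2}$ is an equivalent norm on $H_0^1$.
\end{lemma}

\begin{proof}
Put $W=r^\delta f$ and $\partial=r\partial_r$. In polar coordinates, after integrating the cross terms in $B$ and $J$ by parts,
\begin{align*}
A&=\int_0^\infty\big|(\partial+1+\alpha+\nu_\ell)(\partial+1+\alpha-\nu_\ell)(r^{-\tau/2}W)\big|^2\frac{dr}r,\\
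B&=\int_0^\infty\big(|\partial(r^{\tau/2}W)|^2+\tau^2\mu_3^2\,r^\tau W^2\big)\frac{dr}r,\qquad
J=\int_0^\infty\big(|\partial W|^2+\tau^2\kappa^2W^2\big)\frac{dr}r .
\end{align*}
Set $\rho=r^\tau$. For real $c$, the quantity $\|(\theta+c)g\|^2=\|\theta g\|^2+c^2\|g\|^2$ does not depend on the sign of $c$. This gives \eqref{forms}. The norms are equivalent because $\mu_1,\mu_3>0$.

The functions $y$ that occur form the kernel of the functional $y\mapsto\int_0^\infty\rho^{-b_2-1}y\,d\rho$ on $C_c^\infty(0,\infty)$. Take $y=\rho^{1/2}\varphi(L^{-1}\log\rho)$ with $0\le\varphi\in C_c^\infty(-2,-1)$, $\varphi\ne0$, and let $L\to\infty$. The $H_0^1$ norm is $O(\sqrt L)$, while the functional is at least $cL$, since $b_2\ge\frac12$. So the functional is unbounded, and its kernel is dense.
\end{proof}

From now on, let $h_\ell$ denote the infimum of $(\sA+\sB)/(2\sJ)$ over $H_0^1\setminus\{0\}$. It will be identified with the first zero of $\Xi_\ell$ in Section~\ref{s4}. We use the functions
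\[
O_c(s)=2^{s+1/2}\frac{\Gamma\big(\frac{c+1+s}2\big)}{\Gamma\big(\frac{c-s}2\big)},\qquad
O(s)=O_{b_1}(s)\,O_{b_2}(s)\,O_{b_3}(-s).
\]

\begin{proposition}\label{prop-K}
The form $\sJ$ is compact on $H_0^1$, and \eqref{lower} holds. The eigenvalue $h_\ell$ is simple. For the corresponding $w=(b_2-\theta)^{-1}y$, the function $O(s)\hat w(s)$ is even on $i\R$.
\end{proposition}

\begin{proof}
From $\Gamma(z+1)=z\Gamma(z)$ we get
\[
|O_c(\tfrac12+i\xi)|=|c-\tfrac12+i\xi|,\qquad |O_c(-\tfrac12+i\xi)|=1 .
\]
The function $O(s)/(b_2-s)$ is holomorphic and has no zeros in the closed strip $|\operatorname{Re}s|\le\frac12$. Both it and its reciprocal grow at most polynomially there. Define $v$ by $\hat v=O\hat y/(b_2-s)=O\hat w$. For $y\in C_c^\infty(0,\infty)$, \eqref{forms} gives
\[
\sA=\|\rho^{-1/2}v\|^2,\qquad \sB=\|\rho^{1/2}v\|^2,\qquad
\sJ=\frac1{2\pi}\int_\R\omega(\xi)|\hat v(i\xi)|^2d\xi,
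\]
because $\omega(\xi)=(\kappa^2+\xi^2)/|O(i\xi)|^2$. Conversely, each $v\in C_c^\infty(0,\infty)$ comes from some $y\in H_0^1$. With $t=\log\rho$, the map $y\mapsto v$ therefore extends to an isometry of $(H_0^1,\frac12(\sA+\sB))$ onto $L^2(\R,\cosh t\,dt)$.

The reciprocals of the eigenvalues in degree $\ell$ are thus the eigenvalues of $X^*X$, where $X=\omega(-i\partial_t)^{1/2}(\cosh t)^{-1/2}$. In the Fourier variable $XX^*=K_\ell$. Since $\omega(\xi)=O(|\xi|^{-1})$, the operator $K_\ell$ is Hilbert--Schmidt. Its kernel is strictly positive, so its largest eigenvalue is simple and has a positive eigenfunction \cite[Theorem XIII.43]{RS}. The kernel is invariant under $(\xi,\xi')\mapsto(-\xi,-\xi')$, so this eigenfunction is even. Hence the minimizing $v$ is even in $t$, as claimed.

Finally, put $c=\min\{1,\mu_3/(\mu_2+1)\}$. Then $\sB\ge c^2\|\rho^{1/2}y\|^2$. The bound $N\ge b_1$, after a dilation, gives $\sA+\sB\ge2cb_1\|y\|^2$. Together with $\sJ\le\max\{1,\kappa^2/b_2^2\}\|y\|^2$, this proves \eqref{lower}.
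\end{proof}

The last estimate is a Hardy-type bound of the kind used in \cite{CFL1,DN1}. All four parameters $\mu_1,\mu_2,\mu_3,\kappa$ are asymptotic to $\ell/|\tau|$, so $h_\ell\to\infty$. In particular $\inf_\ell h_\ell>0$, and $J$ is continuous on $\mathcal X$.

\section{Spectral decomposition and discrete reduction}\label{s4}

\subsection{A modified Laguerre family}

The generating function of the Laguerre polynomials gives $\hat\psi_n(s)=\Gamma(b-s)p_n(s)$, where
\begin{equation}\label{gen}
\sum_{n\ge0}p_n(s)z^n=(1-z^2)^{-b}\lambda^s,\qquad \lambda=\frac{1+z}{1-z},\quad |z|<1 .
\end{equation}
These are the Meixner--Pollaczek polynomials. We put $p_n=0$ for $n<0$. From \eqref{gen} we read off $p_n(-s)=(-1)^np_n(s)$ and
\begin{align}
2s\,p_n&=(n+1)p_{n+1}-(n+2b-1)p_{n-1},\label{p1}\\
(b+s)p_n(s+1)+(b-s)p_n(s-1)&=2(n+b)p_n,\label{p2}\\
(b+s)p_n(s+1)-(b-s)p_n(s-1)&=(n+1)p_{n+1}+(n+2b-1)p_{n-1}.\label{p3}
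\end{align}
Applying \eqref{p1} twice, with $\gamma_n=\frac12(n^2+2bn+b)$, gives
\begin{equation}\label{p4}
s^2p_n=\tfrac14(n+1)(n+2)p_{n+2}-\gamma_np_n+\tfrac14(n+2b-1)(n+2b-2)p_{n-2}.
\end{equation}

Define $\chi_n$ and $\eta_n$ by
\[
\hat\chi_n=g\,p_n,\qquad g(s)=\frac{\Gamma(b_1-s)\Gamma(b_3+s)}{\Gamma(b_2+s)},\qquad \eta_n=(b_2-\theta)\chi_n .
\]
The function $g$ is holomorphic for $-b_3<\operatorname{Re}s<b_1$ and decays exponentially in vertical strips. Since $b_1,b_3>\frac12$, we have $\eta_n\in H_0^1$.

For $y\in H_0^1$ and $w=(b_2-\theta)^{-1}y$, set $F_n(y)=\langle w,\chi_n\rangle$, with $F_n=0$ for $n<0$. Let $Q_h$ be the bilinear form of $\frac12(\sA+\sB)-h\sJ$, and put
\begin{align*}
U_n&=\tfrac14(n+1)(n+2)(n+b_1+1-h+\mu_3-\mu_2),\\
W_n&=\tfrac14(n+2b_1-1)(n+2b_1-2)(n+b_1-1-h-\mu_3+\mu_2).
\end{align*}
Note that $U_nW_{n+2}=q_n$.

\begin{lemma}\label{lem-rec}
For all $y\in H_0^1$ and $n\ge0$,
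\begin{equation}\label{rec}
Q_h(y,\eta_n)=-U_nF_{n+2}(y)+D_nF_n(y)-W_nF_{n-2}(y).
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $w\in C_c^\infty(0,\infty)$. Then \eqref{forms} gives $Q_h(y,\eta_n)=\langle w,\mathcal L\chi_n\rangle$, where
\[
\mathcal L=\tfrac12(\theta+b_1)(\theta+b_2)\rho^{-1}(\theta-b_1)(\theta-b_2)+\tfrac12(b_3-\theta)\rho\,(b_3+\theta)-h(\kappa^2-\theta^2).
\]
The function $(s-b_1)g$ has no pole for $0\le\operatorname{Re}s\le1$, and $(s+b_3)g$ has none for $-1\le\operatorname{Re}s\le0$. We may therefore shift contours. Since
\[
\frac{g(s+1)}{g(s)}=\frac{b_3+s}{(b_1-s-1)(b_2+s)},\qquad
\frac{g(s-1)}{g(s)}=\frac{(b_1-s)(b_2+s-1)}{b_3+s-1},
\]
the Mellin transform of $\mathcal L\chi_n$ is $g$ times
\[
\tfrac12(c_0+c_1s-s^2)(b+s)p_n(s+1)+\tfrac12(c_0-c_1s-s^2)(b-s)p_n(s-1)-h(\kappa^2-s^2)p_n .
\]
Here $c_0=b_3(b_2-1)$ and $c_1=b_2-1-b_3$. By \eqref{p2} and \eqref{p3}, this polynomial equals
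\[
\big[(n+b)c_0-h\kappa^2-(n+b-h)s^2\big]p_n+\tfrac12c_1s\big[(n+1)p_{n+1}+(n+2b-1)p_{n-1}\big].
\]
By \eqref{p1}, the last term is
\[
c_1\big[\tfrac14(n+1)(n+2)p_{n+2}-\tfrac12(n+b)p_n-\tfrac14(n+2b-1)(n+2b-2)p_{n-2}\big].
\]
Using \eqref{p4} and $c_0-\frac12c_1=\mu_2\mu_3+\frac14$, the total is $-U_np_{n+2}+D_np_n-W_np_{n-2}$.
\end{proof}

\begin{lemma}\label{lem-F}
Let $y\in H_0^1$.
\begin{itemize}
\item[(i)] The series $\sum F_n(y)z^n$ converges for $|z|<1$, and its sum is $o\big((1-|z|)^{-\mu_1}\big)$ as $z\to\pm1$ along the real axis.
\item[(ii)] If $F_n(y)=0$ for all $n$, then $y=0$.
\item[(iii)] If $y$ is an eigenfunction for $h_\ell$, then $F_n(y)=0$ for all odd $n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|z|<1$ we have $|\arg\lambda|<\pi/2$. Hence $z\mapsto g(s)\lambda^s$ is holomorphic with values in $L^2(i\R)$. By \eqref{gen}, for $-1<z<1$,
\[
\sum_nF_n(y)z^n=(1-z^2)^{-b_1}\langle y,\zeta(\lambda\,\cdot)\rangle,\qquad \hat\zeta(s)=\frac{\Gamma(b_1-s)\Gamma(b_3+s)}{\Gamma(b_2+1+s)} .
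\]
The four functions $\rho^{\pm1/2}y$ and $\rho^{\pm1/2}\zeta$ belong to $\fH$. Dilates of an element of $\fH$ tend weakly to zero as $\lambda\to0$ or $\lambda\to\infty$. Therefore $\langle y,\zeta(\lambda\,\cdot)\rangle=o(\min\{\lambda,\lambda^{-1}\}^{1/2})$, which proves (i).

Since $\hat\zeta$ has no zero on $i\R$, the dilates of $\zeta$ span a dense subspace of $\fH$. This proves (ii).

For (iii), write, with $s=i\xi$,
\[
2\pi F_n(y)=\int_\R(O\hat w)(-s)\,\frac{g(s)}{O(-s)}\,p_n(s)\,d\xi .
\]
By the duplication formula, $\Gamma(c-s)/O_c(-s)$ and $\Gamma(c+s)O_c(-s)$ are even functions of $s$. Hence $g(s)/O(-s)$ is even. So is $O\hat w$, by Proposition~\ref{prop-K}, while $p_n$ is odd for odd $n$.
\end{proof}

\subsection{The characteristic function}

\begin{proposition}\label{prop-Xi}
The limit \eqref{Xi} exists for every $h>0$. Every positive zero of $\Xi_\ell$ is an eigenvalue in degree $\ell$, and $\Xi_\ell(h_\ell)=0$.
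\end{proposition}

\begin{proof}
Fix $h>0$ and consider the equations
\begin{equation}\label{even}
-U_{2j}x_{j+1}+D_{2j}x_j-W_{2j}x_{j-1}=0,\qquad x_{-1}=0 .
\end{equation}
Put $\sigma_+=\mu_1+\mu_2-1$ and $\sigma_-=\mu_1-\mu_3-1$, so that $\sigma_+>\sigma_-$. Expanding the coefficients gives
\[
\frac{W_{2j}}{U_{2j}}=1+\frac{\sigma_++\sigma_--1}{j}+O(j^{-2}),\qquad
\frac{U_{2j}+W_{2j}-D_{2j}}{U_{2j}}=\frac{\sigma_+\sigma_-}{j^2}+O(j^{-3}).
\]
For $Z_j=(x_j,\,j(x_j-x_{j-1}))^T$, the recurrence thus reads $Z_{j+1}=(I+M/j+O(j^{-2}))Z_j$, where $M$ has the eigenvalues $\sigma_\pm$ and the eigenvectors $(1,\sigma_\pm)^T$. By the discrete Levinson theorem \cite{BL}, such a system has solutions $j^{\sigma_\pm}((1,\sigma_\pm)^T+o(1))$. Let $x_j^\pm\sim j^{\sigma_\pm}$ be the corresponding solutions of \eqref{even} for large $j$.

Choose $j_0\geq1$ so that $U_{2j}$, $W_{2j}$ and $x_j^-$ are nonzero for $j\ge j_0$. The sequence
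\[
\tilde x_j=P_j\Big/\prod_{i=j_0}^{j-1}U_{2i}
\]
solves \eqref{even} for $j>j_0$, so $\tilde x=c_+x^++c_-x^-$. The product is asymptotic to a nonzero constant times $2^j(j!)^3j^{\varsigma-\sigma_+}$. Hence the limit \eqref{Xi} exists, and it vanishes exactly when $c_+=0$.

Let $\mathcal M$ be the space of sequences $(x_j)_{j\ge0}$ that are proportional to $x^-$ for $j\ge j_0$. It has dimension $j_0+1$. The left sides of \eqref{even} for $0\le j\le j_0$ define a linear map $\mathcal T:\mathcal M\to\R^{j_0+1}$. In the coordinates $x_0,\dots,x_{j_0}$ this map is tridiagonal, and
\[
\det\mathcal T=P_{j_0+1}-U_{2j_0}\frac{x^-_{j_0+1}}{x^-_{j_0}}P_{j_0}.
\]
This vanishes exactly when $\tilde x$ is a multiple of $x^-$. So $\mathcal T$ is singular if and only if $\Xi_\ell(h)=0$.

Next, suppose that $y\in H_0^1$ and that $x_j=F_{2j}(y)$ solves \eqref{even} for $j>j_0$. We claim that $x\in\mathcal M$. Otherwise $x_j\sim cj^{\mu_1+\mu_2-1}$ with $c\ne0$. Then $|\sum x_jz^{2j}|$ is comparable to $(1-z)^{-\mu_1-\mu_2}$ as $z\uparrow1$. This contradicts Lemma~\ref{lem-F}(i), because $\mu_2\ge0$.

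If $h=h_\ell$, take for $y$ the eigenfunction. By Lemmas~\ref{lem-rec} and~\ref{lem-F}, the sequence $F_{2j}(y)$ is a nonzero element of the kernel of $\mathcal T$. Thus $\Xi_\ell(h_\ell)=0$.

Finally, suppose that $h$ is not an eigenvalue. The quotient
\[
\hat\eta_n/\hat\psi_n=(b_2-s)\Gamma(b_3+s)/\Gamma(b_2+s)
\]
does not depend on $n$, and its reciprocal is polynomially bounded on $i\R$. The $\hat\psi_n$ are orthogonal and decay exponentially. So for each $i\le j_0$ there is a bounded functional $\Lambda_i$ on $\fH$ with $\Lambda_i(\eta_{2i})=1$ and $\Lambda_i(\eta_n)=0$ for $n\ne2i$. By the Fredholm alternative, there is $y\in H_0^1$ with $Q_h(y,\cdot)=\Lambda_i$. By \eqref{rec} and the claim, the sequence $F_{2j}(y)$ lies in $\mathcal M$, and $\mathcal T$ maps it to the $i$th unit vector. Thus $\mathcal T$ is onto, and $\Xi_\ell(h)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

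Part (i) follows from Propositions~\ref{prop-K} and~\ref{prop-Xi}. By \eqref{linear}, \eqref{radial} and the orthogonal splitting, $\cH_d(\alpha,\beta)=|\tau|\inf_\ell h_\ell$. The infimum is a positive minimum because $h_\ell\to\infty$, which gives (ii). A function minimizes \eqref{linear} exactly when each of its nonzero components is a lowest eigenfunction in a minimizing degree. These eigenvalues are simple, so (iii) follows. \qed

\section{The symmetry threshold}\label{s5}

In this section $\beta=0$, so $\tau=1+\alpha$. Until further notice $0<\tau\le d/2$. For $\ell\ge1$ put
\[
m=\frac{2\nu_\ell}\tau,\qquad k=\frac\ell\tau,\qquad a=\frac{m-1}2,\qquad b=\frac{m+3}2 .
\]
Then $m\ge2$ and $0<k\le m/2$. By \eqref{param}, $b_1=b$, $b_2=a$, $\mu_3=\mu_2+1$ and $\kappa^2=a^2+k$. Also $h_0=b-k$. With $R=(a^2-\theta^2)^{-1}$, formula \eqref{forms} becomes
\begin{equation}\label{hmk}
h_\ell=h(m,k):=\inf_{y\in H_0^1\setminus\{0\}}\frac{\langle y,Ny\rangle}{\|y\|^2+k\langle y,Ry\rangle},
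\qquad \langle y,Ry\rangle=\|w\|^2 .
\end{equation}
We treat $m\ge2$ and $k\in(0,m/2]$ as real variables, and keep the notation $h_0=b-k$. Note that $h_0\ge\frac32$. The function $h(m,k)$ is continuous, because the forms depend continuously in norm on $(m,k)$.

\subsection{A Jacobi form}

Write $\phi_n=\langle\phi,\psi_n\rangle/\|\psi_n\|$. By \eqref{p4}, the matrix of $a^2-\theta^2$ in these coordinates has the diagonal entries $a^2+\gamma_n$. Its only other entries lie in positions $(n,n+2)$ and $(n+2,n)$, and equal
\[
-\tfrac14\sqrt{(n+1)(n+2)(n+2b)(n+2b+1)} .
\]
Finite sums of the $\psi_n$ are a core for $\theta$. Indeed, polynomials are dense in $L^2$ of the exponentially decaying weight $(1+\xi^2)|\Gamma(b-i\xi)|^2$.

The next lemma uses a test sequence modelled on those in \cite{JS}.

\begin{lemma}\label{lem-super}
For $t<b$ and $\phi$ in the domain of $\theta$,
\[
a^2\|\phi\|^2+\|\theta\phi\|^2\ge\sum_{n\ge0}\frac{mt+\epsilon_n}{n+b-t}\,\phi_n^2,
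\]
where $\epsilon_0=\frac14(m+1)(m+2)(a-t)$, $\epsilon_1=\frac14(m+2)(m+3)(a+1-t)$, and $\epsilon_n=0$ for $n\ge2$.
\end{lemma}

\begin{proof}
It suffices to consider finite sums. Put $G_n=n+b-t$ for $n\ge0$, and $G_{-1}=G_{-2}=0$. Substitution gives
\[
(a^2+\gamma_n)G_n-\tfrac14(n+1)(n+2)G_{n+2}-\tfrac14(n+2b-1)(n+2b-2)G_{n-2}=mt+\epsilon_n .
\]
So our matrix maps the positive sequence $\pi_n=G_n/\|\psi_n\|$ to $(mt+\epsilon_n)/\|\psi_n\|$. Now estimate each off-diagonal term by
\[
2\phi_n\phi_{n+2}\le\frac{\pi_{n+2}}{\pi_n}\phi_n^2+\frac{\pi_n}{\pi_{n+2}}\phi_{n+2}^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-bounds}
Let $\varrho(m)=\dfrac{4(m+3)}{(m^2-1)(m+2)}$. Then
\begin{equation}\label{bounds}
a<\frac{b}{1+\frac{4k}{m(m-1)}}\le h(m,k)\le\frac b{1+k\varrho(m)} .
\end{equation}
If $h(m,k)\ge h_0$, then $h_0\varrho(m)\le1$ and $m>2.8$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-super} with $t=a$ gives $R^{-1}\ge ma(N-a)^{-1}$, and hence $I+mR\le N/a$. Since also $I\le N/b$,
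\[
I+kR\le\Big(\frac{1-k/m}b+\frac{k/m}a\Big)N=\frac1b\Big(1+\frac{4k}{m(m-1)}\Big)N .
\]
This proves the first two inequalities; compare the two Coulomb channels of \cite{HY2}.

For $y=\psi_0=\rho^{a+2}e^{-\rho}$ we have $w=\rho^a(1+\rho)e^{-\rho}$. Direct integration gives $\|w\|^2=\varrho(m)\|y\|^2$, which proves the upper bound. If that bound is at least $b-k$, then $h_0\varrho(m)\le1$. Finally, $h_0\ge\frac32$, the function $\varrho$ decreases on $(1,\infty)$, and $\varrho(2.8)>\frac23$.
\end{proof}

On the domain of $\theta$, define the form
\[
T(\phi)=a^2\|\phi\|^2+\|\theta\phi\|^2-\sum_{n\ge0}V_n\phi_n^2,\qquad V_n=\frac{kh_0}{n+k}.
\]
It is the sum of its restrictions to even and to odd indices. We write $T>0$ if $T(\phi)>0$ for every $\phi\ne0$.

\begin{lemma}\label{lem-BS}
We have $h(m,k)\ge h_0$ if and only if $T\ge0$, and $h(m,k)>h_0$ if and only if $T>0$. Moreover, $T>0$ on $\{\phi_0=0\}$, and the problem \eqref{hmk} has at most one eigenvalue in $(0,h_0]$.
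\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle. Let $X=(kh_0R)^{1/2}(N-h_0)^{-1/2}$, a compact operator. Then
\[
N-h_0(I+kR)=(N-h_0)^{1/2}(I-X^*X)(N-h_0)^{1/2},\qquad T=R^{-1/2}(I-XX^*)R^{-1/2}
\]
as forms. The operators $X^*X$ and $XX^*$ have the same nonzero eigenvalues, with multiplicity. This gives the two equivalences. It also shows that the number of eigenvalues in $(0,h_0]$ is the largest dimension of a subspace on which $T\le0$.

By Lemma~\ref{lem-super} with $t=a+1$, it remains to check that $V_n<m(a+1)/(n+1)$ for $n\ge1$. If $k\le1$, use $k/(n+k)\le1/(n+1)$ and $h_0<a+2\le m(a+1)$. If $k\ge1$, use $h_0\le a+1$ and $k<m$.
\end{proof}

\subsection{Monotonicity}

The following comparison of Jacobi matrices is in the spirit of Wall's chain sequences \cite{Wa}.

\begin{lemma}\label{lem-mono}
Suppose that $T\ge0$ at $(m,k)$. Then $T>0$ at every other point $(m',k')$ with $k'\ge k$ and $m'-2k'\ge m-2k$.
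\end{lemma}

\begin{proof}
By Lemma~\ref{lem-BS}, we need only consider even indices. By Lemma~\ref{lem-bounds}, $a>0.9$. Parametrize the segment from $(m,k)$ to $(m',k')$ by $b$, and denote derivatives by a dot. Then $\dot a=1$, $\dot k=\vartheta\in[0,1]$ and $\dot h_0=1-\vartheta$.

Put $\Lambda_n=n+2b-\frac12$ and $x_n=\Lambda_n^{1/2}\phi_n$. In the variables $x_n$, the off-diagonal entries of $T$ are negative, with squares
\[
\frac{(n+1)(n+2)}{16}\Big(1+\frac{3}{4\Lambda_n\Lambda_{n+2}}\Big).
\]
These decrease along the segment. We claim that the diagonal entries $(a^2+\gamma_n-V_n)/\Lambda_n$ increase strictly. Their derivatives, multiplied by $\Lambda_n^2$, are
\begin{equation}\label{deriv}
2an+2a^2+7a-\tfrac14-(\Lambda_n\dot V_n-2V_n),\qquad
\dot V_n=\vartheta\frac{h_0n}{(n+k)^2}+(1-\vartheta)\frac k{n+k}.
\end{equation}
This is affine in $\vartheta$, so it suffices to treat the endpoints. For $\vartheta=0$,
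\[
\Lambda_n\dot V_n-2V_n=\frac{k(n+2k-\frac12)}{n+k}\le2k\le2a+1,
\]
and \eqref{deriv} is at least $2a^2+5a-\frac54>0$. For $\vartheta=1$ and $n=0$ we have $\dot V_0=0$, and positivity is clear. For $\vartheta=1$ and $n\ge2$,
\[
\Lambda_n\dot V_n\le b\Lambda_n/n\le(a+2)(a+\tfrac{11}4),
\]
and \eqref{deriv} is at least $a^2+\frac{25}4a-\frac{23}4>0$. This proves the claim.

Let $\widetilde T$ and $\widetilde T'$ be the forms at the two endpoints, written in the variables $x_n$. There are numbers $\varepsilon_n>0$ such that, for finite sequences supported on even indices,
\[
\widetilde T'(x)\ge\widetilde T(|x|)+\sum\varepsilon_nx_n^2\ge\sum\varepsilon_nx_n^2 .
\]
The resulting lower bound extends to the even part of the form domain by density and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem-star}
If $m=m_*$, then $T>0$ for all $0<k\le m/2$.
\end{lemma}

\begin{proof}
Here $4.21<m<4.22$, $3.6<b<3.61$ and $k<2.11$. Put $c=\frac14(m+1)(m+2)$. Then
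\[
ca-b^2=\tfrac18\Pi(m)=0,\qquad c-m-b=\tfrac14(m-4)(m+1)<0.29 .
\]
Apply Lemma~\ref{lem-super} with $t=5k/(k+2)<b$. For $n\ge2$,
\[
(n+b-t)V_n\le kb\,\frac{b+2}{k+2}<mt,
\]
because $b(b+2)<20.3<5m$. For $n=0$ we need $mt+c(a-t)>(b-k)(b-t)$. This is equivalent to $kb>t(c-m-b+k)$, and it holds because $5(k+0.29)/(k+2)<3<b$. The odd indices are covered by Lemma~\ref{lem-BS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-threshold}}

We have $k=\ell/\tau$ and $m-2k=(d-2)/\tau$. So Lemma~\ref{lem-mono} applies both when $\ell$ increases and when $\tau$ decreases.

Take $\ell=1$, so that $m=d/\tau$. If $m=m_*$, then $h_1>h_0$ by Lemma~\ref{lem-star}. If $m=2$, then $h_1<h_0$ by Lemma~\ref{lem-bounds}. By continuity, $h_1=h_0$ at some $\alpha_d$ with $2<d/(1+\alpha_d)<m_*$. Lemma~\ref{lem-mono} now gives:
\begin{itemize}
\item $h_1>h_0$ for $\alpha<\alpha_d$;
\item $h_1<h_0$ for $\alpha_d<\alpha\le\frac d2-1$;
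\item $h_\ell>h_0$ for $\ell\ge2$ and $\alpha\le\alpha_d$.
\end{itemize}
By Proposition~\ref{prop-Xi} and the last assertion of Lemma~\ref{lem-BS}, $\Xi_1(h_0)=0$ is equivalent to $h_1=h_0$. Since $\tau h_0=(d+3\alpha+1)/2$, Theorem~\ref{thm-main} and Lemma~\ref{lem-cutoff} give the statements on \eqref{CT} and its extremals for $\alpha\le\frac d2-1$.

Next let $\frac d2-1<\alpha<d-1$. Put $m=d/\tau\in(1,2)$ and $k=1/\tau$, and define $a>0$ and $b$ as before. For $y\in C_c^\infty(0,\infty)$ set
\begin{equation}\label{w}
w(\rho)=\rho^a\int_\rho^\infty s^{-a-1}y(s)\,ds,\qquad u(x)=r^{-\delta-1}w(r^\tau)\,x_1 .
\end{equation}
Since $a\tau=\delta+1$, the function $u$ is a multiple of $x_1$ near the origin, so $u\in C_c^\infty(\R^d)$. The computation in Lemma~\ref{lem-forms} produces no boundary terms, as $a>0$. It shows that the quotient in \eqref{linear} is $\tau$ times the quotient in \eqref{hmk}. Letting $y\to\psi_0$ in $H_0^1$, we approach the value $\tau b/(1+k\varrho(m))$. This is less than $\tau h_0$, because $h_0\varrho(m)>1$. So \eqref{CT} fails. If $\alpha\ge d-1$, any test function equal to $x_1$ near the origin has $A,B<\infty$ and $J=\infty$, and \eqref{CT} fails again.

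It remains to prove the lower bound in \eqref{md}. For $\ell=1$ we have $k=m/d$, and the condition $h_0\varrho(m)\le1$ reads
\begin{equation}\label{nec}
-\Pi(m)\le\frac{4m(m+3)}d .
\end{equation}
It holds at $m=d/(1+\alpha_d)<m_*$. There
\[
-\Pi(m)=(m_*-m)(m^2+m_*m+m_*^2-13)>(m_*-m)\,m(m+3),
\]
which gives \eqref{md}.

By \eqref{bounds}, we also have $h_1>h_0$ whenever $m^2-(3-4/d)m-6>0$. Evaluating this condition at the left endpoints in \eqref{numbers}, and \eqref{nec} at the right endpoints, gives \eqref{numbers}. \qed

\subsection{Proof of Corollary~\ref{cor-A}}

By \eqref{bounds}, $h_\ell>a=h_0+k-2$. So $h_\ell>h_0$ as soon as $\ell\ge2\tau$.

Let $\alpha=0$ and $\ell=1$. Then $g(s)=(b_2+s)\Gamma(b_1-s)$, and so $F_n(y)=\langle y,\psi_n\rangle$. By Lemma~\ref{lem-F}(iii), the infimum \eqref{hmk} is attained in the closed span of the $\psi_{2j}$. According to \cite[Lemmas 5.9 and 5.10]{JS}, the infimum over this span is $c_d^*/2$. \qed

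\subsection{Proof of Corollary~\ref{cor-degree}}

Here $\tau=(d-2)/4$, $h_0=\frac72$, $k=4\ell/(d-2)$ and $m=4+2k$. By \eqref{bounds},
\[
\frac72-\frac k6\le\frac{7/2+k}{1+k/3}\le h_\ell\le\frac{7/2+k}{1+k\varrho(4+2k)} .
\]
Since $\frac72\varrho(4)=\frac{49}{45}>1$, there are $\varepsilon>0$ and an interval of positive values of $k$ on which the right side is at most $\frac72-\varepsilon$. For large $d$ this interval contains a point $4\ell/(d-2)$. The left inequality then forces $k\ge6\varepsilon$ for every minimizing degree. \qed

\section{Stability and attainment}\label{s6}

In this section $\alpha=\beta=0$. Thus $k=\ell$, $m=d+2\ell-2$ and $h_0=(d+1)/2$.

\begin{lemma}\label{lem-gap}
We have $h_1\ne h_0$. Apart from $\min\{h_0,h_1\}$, every eigenvalue in every degree is at least $\max\{h_0,h_1\}$.
\end{lemma}

\begin{proof}
Let $d\in\{2,3\}$. Then $h_0\varrho(d)>1$, so $h_1<h_0$ by Lemma~\ref{lem-bounds}. The other eigenvalues in degree one exceed $h_0$ by Lemma~\ref{lem-BS}. For $\ell\ge2$ we have $h_\ell>a\ge h_0$.

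Let $d\ge4$. Then $d(d-1)>2(d+1)$, and \eqref{bounds} gives $h_0<h_1<h_0+1$. The higher radial eigenvalues are at least $h_0+1$, by \eqref{radial}. For $\ell\ge3$ we have $h_\ell>a\ge h_0+1$. For $\ell=2$, \eqref{bounds} gives
\[
h_2\ge\frac{(d+5)/2}{1+\frac8{(d+1)(d+2)}}\ge\frac{d+3}2=h_0+1,
\]
because $(d+1)(d+2)\ge4(d+3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-stab}}

Both sides of \eqref{stab} scale in the same way under dilations, and $\mathcal E$ is invariant. So we may assume $A(u)=B(u)$. The left side is then $\frac12(A(u)+B(u))-\cH_dJ(u)$. Expand $u$ in the eigenfunctions of all degrees, and let $v\in\mathcal E$ be its component in the lowest eigenspace. By Lemma~\ref{lem-gap}, the left side is at least $|h_1-h_0|\,J(u-v)$. Together with Corollary~\ref{cor-A}, this proves \eqref{stab}.

For optimality, let $u$ be the lowest eigenfunction in whichever of the degrees $0$ and $1$ is not minimizing. It is $J$-orthogonal to $\mathcal E$, so the infimum in \eqref{stab} equals $J(u)$. The left side is at most $\frac12(A(u)+B(u))-\cH_dJ(u)=|h_1-h_0|\,J(u)$. Hence equality holds.

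We turn to attainment. For $d\ge4$, the function $(1+|x|)e^{-|x|}$ is an extremal in $W^{2,2}(\R^d)$. For $d=2,3$, let $u$ minimize \eqref{linear}. By Lemma~\ref{lem-cutoff},
\begin{equation}\label{EL}
\int_{\R^d}(\Delta u-u)\Delta\varphi\,dx=2\cH_d\int_{\R^d}\frac{\nabla u\cdot\nabla\varphi}{|x|}\,dx,\qquad\varphi\in C_c^\infty(\R^d).
\end{equation}

If $d=3$, choose the representative $u\in L^6$. By Hardy's inequality, the right side of \eqref{EL} is bounded by $C\|\nabla u\|_2\|\Delta\varphi\|_2$. So $\Delta u-u$ is the sum of an $L^2$ function and a harmonic function. The latter lies in $L^2+L^6$ and therefore vanishes. Thus $u\in L^2$, and $u\in W^{2,2}(\R^3)$.

If $d=2$, suppose that $u\in W^{2,2}(\R^2)$. After a rotation, $u=f(r)x_1/r$. By the formula for $w$ in \eqref{w}, replacing $y$ by $|y|$ does not increase the quotient \eqref{hmk}. Since $h_1$ is simple, we may assume $y\ge0$, and then $f\ge0$.

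Take $\varphi=x_1\varphi_0(x/L)$ in \eqref{EL}, where $\varphi_0\in C_c^\infty(\R^2)$ equals $1$ on the unit disc. The function $\Delta\varphi$ is bounded in $L^2$ and vanishes for $|x|<L$. So the left side tends to $0$ as $L\to\infty$. On the right we integrate by parts, using that $u$ is H\"older continuous with $u(0)=0$:
\[
\int_{\R^2}\frac{\nabla u\cdot\nabla\varphi}{|x|}\,dx=\int_{|x|<L}\frac{f(r)\,x_1^2}{r^4}\,dx+O(L^{-1}).
\]
The last integral increases to a positive limit. This contradiction shows that no extremal lies in $W^{2,2}(\R^2)$. \qed

\end{document}
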